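# A short proof of the Lángi–Naszódi–Talata theorem on finitely generated ball convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C\subset\mathbb R^n$ be a convex body. Lángi, Naszódi and Talata proved that if every intersection of translates of $C$ is the $C$-ball hull of finitely many points, then $C$ is a polytope, and that if $k$ points always suffice, then $C$ has at most $kn$ facets. Their proof uses smooth boundary points and puts infinitely many homothets of $C$ in general position. We give a short elementary proof that intersects only two homothets and uses neither smooth points nor general position constructions. We also show that the bound $kn$ is attained in every even dimension.

## 1. The theorem and previous work

Let $C\subset\mathbb R^n$, $n\ge1$, be a convex body, that is, a compact convex set with nonempty interior. A set is *ball convex* (with respect to $C$) if it is the intersection of a family of translates of $C$. This includes $\emptyset$ and, for the empty family, $\mathbb R^n$.

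The *ball hull* $\langle X\rangle$ of a set $X$ is the intersection of all translates of $C$ containing $X$. A ball convex set is *finitely generated* if it equals $\langle S\rangle$ for a finite set $S$, and *$k$-generated* if one can take $|S|\le k$.

The paper [LNT] has several independent parts. Our subject is the characterization announced in its abstract, together with its quantitative form. These are Lemma 6.4 and Theorem 9 in the numbering of the arXiv version.

**Theorem** (Lángi, Naszódi and Talata). *Let $C\subset\mathbb R^n$ be a convex body and let $k\ge2$.*

**(a)** *Every ball convex set is finitely generated if and only if $C$ is a polytope.*

**(b)** *If every ball convex set is $k$-generated, then $C$ is a polytope with at most $kn$ facets.*

### The known proof

The only earlier proof I know is the original one. For a body that is not a polytope, it has four steps.

1. Find infinitely many smooth boundary points with distinct normals, using Theorems 2.2.4 and 2.2.9 of [S].
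2. Pass to a subsequence that controls the cluster points of both the points and the normals.
3. Attach a homothet of $C$ to each point, so that each point has a neighbourhood contained in all the other homothets.
4. Perturb these infinitely many homothets so that each still touches their intersection and no $n+1$ of the tangent hyperplanes have a common point.

A second perturbation, to a simple polytope, gives the bound $kn$.

Jahn, Martini and Richter [JMR, Theorem 3] later described, for centrally symmetric $C$, the generating sets of a given ball convex body of circumradius less than one. Their criterion does not itself produce a set without a finite generating set.

### What is new

For (a), we replace the infinite construction by a local argument. Near an accumulation point of extreme points, we consider a flat of largest dimension common to certain supporting hyperplanes. We cut this flat away with one small homothet. A finite generating set of what remains would then give a larger flat.

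For (b), we count parameters: the positions of $m$ facets can be varied independently, whereas $k$ points have only $kn$ coordinates.

The proof uses only the most basic facts about convex bodies, chiefly the existence of supporting hyperplanes and Minkowski's theorem that a convex body is the convex hull of its extreme points. No result of [LNT] is assumed.

Section 4 gives two additions. Two homothets is the least number that can work in general. The bound $kn$ is sharp for even $n$, which answers Problem 6.6 of [LNT] in those dimensions.

Three ingredients also occur in [LNT]: small homothets are ball convex, a finite generating set must touch every supporting translate, and one can move the facets of $\frac12C$. What we need of them is proved below. Testing polyhedrality locally is a classical idea; see Klee [K].

## 2. Proof of (a)

Translate $C$ so that $0\in\operatorname{int}C$. By definition, $X\subseteq\langle X\rangle$, and for every vector $t$,

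$$X+t\subseteq C\iff\langle X\rangle+t\subseteq C.\tag{1}$$

Every homothet $\lambda C+v$ with $0<\lambda\le1$ is ball convex, because

$$\lambda C=\bigcap_{c\in C}\bigl(C-(1-\lambda)c\bigr).\tag{2}$$

Indeed, "$\subseteq$" is convexity. If $x\notin\lambda C$, then $x=\mu c$ with $c\in\partial C$ and $\mu>\lambda$, so $x+(1-\lambda)c=(1+\mu-\lambda)c\notin C$.

### Finite generation forces a polytope

Suppose that every ball convex set is finitely generated but $C$ is not a polytope. Then $D=\frac12C$ has infinitely many extreme points. So there are a point $q\in\partial D$ and extreme points $e_i\ne q$ of $D$ with $e_i\to q$.

Call an affine subspace $A$, possibly empty, **good** if there are points $p_i\in\partial D$ with $p_i\to q$ such that

> every supporting hyperplane of $D$ at any of the points $p_i$ contains $A$ and misses $q$.

We show that $\emptyset$ is good and that every good subspace lies in a strictly larger good subspace. This is impossible in finite dimension.

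**Step 1: the empty subspace is good.** Since $e_i$ is extreme, $y_i=2e_i-q$ lies outside $D$. Let $p_i$ be the point where the segment $[0,y_i]$ crosses $\partial D$. Since $y_i\to q$ and radial projection onto $\partial D$ is continuous, $p_i\to q$.

Write a supporting hyperplane at $p_i$ as $\{x:u\cdot x=1\}$, where $u\cdot x\le1$ on $D$. Then $u\cdot y_i>1$, so

$$u\cdot q=2\,u\cdot e_i-u\cdot y_i<1.$$

Thus the hyperplane misses $q$.

**Step 2: a good subspace can be enlarged.** Let $A$ be good, with sequence $(p_i)$. Then $q\notin A$, so for small $\varepsilon\in(0,1)$ the set

$$K=D\cap(q+\varepsilon C)$$

is disjoint from $A$. By (2), $K$ is ball convex, so $K=\langle S\rangle$ for a finite set $S\subseteq K$. After dropping finitely many terms, all $p_i$ lie in $K$.

For each $i$, the set $S+p_i\subseteq D+D=C$ meets $\partial C$. Otherwise, since $S$ is finite, $S+(1+\delta)p_i\subseteq C$ for some $\delta>0$. As $p_i\in\langle S\rangle$, (1) would give $(2+\delta)p_i\in C$, although $2p_i\in\partial C$.

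Hence for each $i$ some $s\in S$ satisfies $\frac12(s+p_i)\in\partial D$, and so $[p_i,s]\subseteq\partial D$. Pass to a subsequence on which $s$ is constant, and put

$$p_i'=\frac{i\,p_i+s}{i+1}\qquad(i\ge1).$$

Then $p_i'\in\partial D$ and $p_i'\to q$. A supporting hyperplane at $p_i'$ contains both $s$ and $p_i$. Since it supports $D$ at $p_i$, it also contains $A$ and misses $q$. Therefore $\operatorname{aff}(A\cup\{s\})$ is good. It is strictly larger than $A$, because $s\in K$ and $K\cap A=\emptyset$.

This contradiction shows that $C$ is a polytope.

### The converse

Let $C=\{x:u_i\cdot x\le1,\ i=1,\dots,m\}$, and let $K$ be a nonempty bounded ball convex set. Whether $K+t\subseteq C$ depends only on $t$ and the numbers $\max_{x\in K}u_i\cdot x$. Hence

$$K=\langle S\rangle\quad\text{if }S\subseteq K\text{ contains a maximizer of each }u_i\cdot x\text{ over }K.\tag{3}$$

So $K$ is $m$-generated. Finally, $\emptyset=\langle\emptyset\rangle$, and $\mathbb R^n$ is the ball hull of two sufficiently distant points. ∎

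## 3. Proof of (b)

By (a), $C$ is a polytope. Let its facets be given by $u_i\cdot x=1$ for $i=1,\dots,m$, and choose $c_i$ in the relative interior of the $i$-th facet. For $b\in\mathbb R^m$ put

$$P(b)=\{x:u_i\cdot x\le b_i\text{ for all }i\}.$$

Thus $C=P(\mathbf 1)$, where $\mathbf 1=(1,\dots,1)$.

Let $\Omega$ be the set of $b$ such that $u_j\cdot(b_ic_i)<b_j$ whenever $j\ne i$. It is open and contains $\frac12\mathbf 1$. For $b\in\Omega$, the point $b_ic_i$ satisfies the $i$-th inequality of $P(b)$ with equality and all the others strictly. Consequently, for $b\in\Omega$ and any $b'\in\mathbb R^m$,

$$\max_{x\in P(b)}u_i\cdot x=b_i,\qquad\text{and}\qquad P(b')=P(b)\implies b'=b.\tag{4}$$

To see the implication, note that the first statement gives $b'_j\ge b_j$ for all $j$. If $b_i'>b_i$, then $(b_i+\delta)c_i\in P(b')\setminus P(b)$ for small $\delta>0$.

Now take any $b$ in the nonempty open set $U=\Omega\cap(\mathbf 1-\Omega)$. By hypothesis, $\langle P(b)\rangle=\langle S\rangle$ for some $S=\{s_1,\dots,s_k\}$, with repetitions allowed. Put $h_i=\max_j u_i\cdot s_j$. By (4) and (1),

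$$P(\mathbf 1-b)=\{t:P(b)+t\subseteq C\}=\{t:S+t\subseteq C\}=P(\mathbf 1-h).$$

Since $\mathbf 1-b\in\Omega$, (4) gives $b=h$. In other words,

$$b=\bigl(u_1\cdot s_{j_1},\dots,u_m\cdot s_{j_m}\bigr)\quad\text{for some }j_1,\dots,j_m\in\{1,\dots,k\}.$$

For fixed indices, the right side is a linear function of $(s_1,\dots,s_k)\in\mathbb R^{kn}$. So finitely many subspaces of dimension at most $kn$ cover the nonempty open set $U\subseteq\mathbb R^m$. Hence $m\le kn$. ∎

## 4. Two additions

The proof of the theorem is complete, and nothing in this section is needed for it.

**Proposition 1.** *If $C$ is not a polytope, then some intersection of two smaller positive homothets of $C$ is not finitely generated. For $n\ge3$, "two" cannot be replaced by "one".*

*Proof.* Section 2 used finite generation only for sets of the form $\frac12C\cap(q+\varepsilon C)$. This proves the first statement.

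For the second, take the circular cone

$$C=\Bigl\{x:\sqrt{x_1^2+\dots+x_{n-1}^2}\le x_n\le1\Bigr\},$$

which is not a polytope. Let $0<\lambda<1$ and $S=\{0,(0,\dots,0,\lambda)\}$. If $S+t\subseteq C$, then $t\in C$ and $t_n\le1-\lambda$. So $t\in(1-\lambda)C$, and $\lambda C+t\subseteq C$. This shows that $\lambda C\subseteq\langle S\rangle$. Equality holds because $\lambda C$ is ball convex and contains $S$. Thus every smaller positive homothet of $C$ is $2$-generated. ∎

**Proposition 2.** *For every even $n$ and every $k\ge2$, there is an $n$-polytope with exactly $kn$ facets for which every ball convex set is $k$-generated.*

*Proof.* As in Section 2, only nonempty bounded ball convex sets need attention.

First let $Q$ be a convex $2k$-gon, with outer normals $u_1,\dots,u_{2k}$ in cyclic order. A nonempty bounded intersection $K$ of translates of $Q$ has the form $\{x:u_i\cdot x\le b_i\text{ for all }i\}$. For $j=1,\dots,k$, put $w_j=u_{2j-1}+u_{2j}$, and let $s_j$ maximize $w_j\cdot x$ over $K$.

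By linear programming duality, $w_j$ is a positive combination of linearly independent normals whose inequalities are equalities at $s_j$. The open sector between $u_{2j-1}$ and $u_{2j}$ contains $w_j$ but no normal $u_i$. So the combination involves exactly two normals, and the cone they span contains this sector. Hence $s_j$ maximizes both $u_{2j-1}\cdot x$ and $u_{2j}\cdot x$ over $K$. Thus $s_1,\dots,s_k$ include a maximizer for every normal of $Q$.

Now let $n=2d$ and $C=Q^d$, the Cartesian product of $d$ copies of $Q$. It has $2kd=kn$ facets. A nonempty bounded ball convex set is a product $K_1\times\dots\times K_d$ of planar sets as above. Choose points $s_1^{(l)},\dots,s_k^{(l)}$ in each $K_l$ as above. The $k$ points

$$\bigl(s_j^{(1)},\dots,s_j^{(d)}\bigr),\qquad j=1,\dots,k,$$

include a maximizer for every facet normal of $C$. By (3), they generate the product. ∎

We do not decide whether $kn$ is attained for odd $n\ge3$ and $k\ge3$.
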